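\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\oq{\mathcal O_q}\def\oqgkn{\oq(G(k,n))}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}
\def\cH{\mathcal H}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\tC{\widetilde{\mathcal C}}\def\tA{\widetilde A}
\def\fH{\mathbb H}\def\aH{\widehat{\mathbb H}}
\def\ot{\otimes}\def\Pio{\Pi^\circ}
\DeclareMathOperator{\HH}{HH}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}

\title{Higher Hochschild cohomology groups\\ of the quantum grassmannian}
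\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hochschild cohomology groups $\HH^i$ of the generic quantum grassmannian $\oqgkn$ for all $i<k(n-k)$, and their components of degree greater than $-n$ for all $i$. The dimension of each multigraded component is a sum of mixed Hodge numbers of an explicit variety. In multidegree zero the answer is the cohomology of the cone over the top open positroid variety, which is given by rational Catalan combinatorics when $k$ and $n$ are coprime. No other multidegree contributes when $i<\min(k,n-k)$, and this bound cannot be raised in general. The case $i=1$ is a theorem of Launois and Lenagan. The proof converts cohomology into twisted homology, transfers this homology to quantum matrices, and identifies it with a Tor group over an affine Hecke algebra.
\end{abstract}

\section{Introduction}

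Fix a field $K$ of characteristic zero, a scalar $q\in K^*$ of infinite order, and integers $k,n$ with $2\le k\le n-2$. Launois and Lenagan \cite{LL} proved that the first Hochschild cohomology group of the quantum grassmannian $A=\oqgkn$ has dimension $n$. Here we extend their theorem to the higher cohomology groups.

Movshev and Schwarz \cite{MS} deformed the volume forms of positroid cells into Hochschild homology classes, and this led to the programme, begun in \cite{LL}, of computing the Hochschild (co)homology of quantum positroid varieties. The group $\HH^1$ is also known for square quantum matrices \cite{LL2} and for many quantum nilpotent algebras \cite{LLO}. Calculations in all degrees exist for quantum affine spaces \cite{NSW} and for $2\times2$ quantum matrices \cite{Tow}; for the commutative projective grassmannian see \cite{BS}. We know of no earlier calculation of $\HH^i(A)$ with $i\ge2$.

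The algebra $A$ is graded by column content, which takes values in $\Z^n$. Hence $\HH^i(A)$ is a direct sum of components $\HH^i(A)_\gamma$, where $\sum\gamma_j=km$ for an integer $m$, the \emph{degree} of $\gamma$. We use duality to express these components through twisted Hochschild homology, and then move that homology to a category of equivariant modules over quantum matrices. This step is modelled on commutative work of Kapranov \cite{Kap} and Teleman \cite{Tel}. The resulting complex computes a Tor group over an affine Hecke algebra, which we evaluate with Kato's theory of standard modules \cite{K1,K2}.

Let $\Pio_{k,n}$ be the open subset of the complex grassmannian on which the $n$ cyclically consecutive Pl\"ucker coordinates are nonzero. We obtain the following results.
\begin{enumerate}
\item If $i<k(n-k)$ or $m>-n$, then $\dim\HH^i(A)_\gamma$ is given by the weight filtration on the cohomology of an explicit variety $Y_\gamma$ of nilpotent matrices (Theorem~\ref{main}). In particular, it does not depend on $q$.
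\item For every $i$, we have $\HH^i(A)_0\cong H^i(\Pio_{k,n}\times\C^*;K)$ (Theorem~\ref{zero}). When $\gcd(k,n)=1$, a theorem of Galashin and Lam \cite{GL} then gives
\[
\sum_i\dim\HH^i(A)_0\,\tau^i=(1+\tau)^n\sum_\lambda\tau^{2|\lambda|},
\]
where $\lambda$ runs over the Young diagrams inside a right triangle with legs $k$ and $n-k$.
\item For $i<\min(k,n-k)$, the whole group is
\[
\HH^i(A)\cong H^i(\Pio_{k,n}\times\C^*;K)
\]
(Theorem~\ref{low}). This fails for $i=k$ whenever $n=2k+1$.
\end{enumerate}
The theorem of \cite{LL} is the case $i=1$ of the last statement. These are isomorphisms of vector spaces. We do not determine the cup product, nor the components that have both $i\ge k(n-k)$ and $m\le-n$.

\section{Basic definitions}\label{basic}

Put $p=n-k$ and $d=kp+1$. Let $H=\oq(GL_n)$, with counit $\varepsilon$. Its generators satisfy, for $i<r$ and $j<l$,
\begin{gather*}
x_{ij}x_{il}=qx_{il}x_{ij},\qquad x_{ij}x_{rj}=qx_{rj}x_{ij},\qquad x_{il}x_{rj}=x_{rj}x_{il},\\
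x_{ij}x_{rl}-x_{rl}x_{ij}=(q-q^{-1})x_{il}x_{rj}.
\end{gather*}
The first $k$ rows generate $R=\oq(M(k,n))$, and the maximal quantum minors of $R$ generate $A$. These minors have degree one in $A$, and $[u]$ is the one on columns $1,\dots,k$. The \emph{content} of $x_{ij}$ is the $j$th basis vector of $\Z^n$. For $s\in(K^*)^n$, let $\sigma_s$ be the automorphism $x_{ij}\mapsto s_jx_{ij}$.

As $A$ is connected graded and noetherian, its minimal bimodule resolution has finitely generated terms. So $\HH^i(A)$ is graded by content and commutes with field extension. Since $\mathbb Q(q)$ embeds in $\C$, we may take $K=\C$ in all proofs.

For a content $\gamma$ of degree $m$, we always write
\[
t=m+n,\qquad \beta_j=\gamma_j+k,\qquad a_j=j-\gamma_j/2,\qquad b_j=j+k+\gamma_j/2 .
\]
Thus $b_j-a_j=\beta_j$ and $\sum\beta_j=kt$.

\subsection{The varieties $Y_\gamma$}

We consider $\frac12\Z$-graded $\C[\theta]$-modules, where $\theta$ has degree one. The \emph{segment} $[a,b)$ is $\C[\theta]/(\theta^{b-a})$ with its generator in degree $a$. We have $\Ext^1([a,b),M)=M_b/\theta^{b-a}M_a$. Hence $\Ext^1([a,b),[a',b'))$ is one-dimensional if
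\begin{equation}\label{link}
a<a'\le b<b'\quad\text{and}\quad a'-a\in\Z,
\end{equation}
and is zero otherwise. Write $j\to l$ if $[a_j,b_j)$ and $[a_l,b_l)$ satisfy \eqref{link}. This forces $j<l$, because $a_j+b_j=2j+k$.

\begin{definition}
Suppose that $t>0$ and that all $\beta_j\ge0$. For complex numbers $c=(c_{jl})_{j\to l}$, let $M(c)$ be the module with generators $e_j$ of degree $a_j$ and relations
\[
\theta^{\beta_j}e_j=\sum_{l:\,j\to l}c_{jl}\,\theta^{b_j-a_l}e_l\qquad(1\le j\le n).
\]
It has basis $\theta^ie_j$, $0\le i<\beta_j$. The variety $Y_\gamma$ consists of those $c$ for which $\theta$ has Jordan type $(t^k)$ on $M(c)$, that is, $k$ blocks of size $t$.
\end{definition}

Let $\mathfrak E$ be the space of all graded module structures on the graded vector space $M(0)$, and let $\mathbb G$ be the group of graded linear automorphisms. The $c_{jl}$ are coordinates on $\Ext^1(M(0),M(0))$, so the modules $M(c)$ form a transversal slice to the $\mathbb G$-orbit of $M(0)$. Rescaling $e_j$ by $\tau^j$ contracts the slice to $M(0)$. At most one orbit has Jordan type $(t^k)$, as the graded dimension determines its segments. We call it $O_t$. Thus $Y_\gamma$ is the transversal intersection of the slice with $O_t$. It is smooth, and for $c\in Y_\gamma$,
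\begin{equation}\label{dimY}
\dim Y_\gamma=\dim\End M(0)-\dim\End M(c).
\end{equation}

For a complex variety $Y$, with weight filtration $W$ on its cohomology, put
\[
h_e(Y)=\sum_j\dim\gr^W_{j+e}H^j(Y;\C).
\]
Note that $h_e(Y\times\C^*)=h_e(Y)+h_{e-1}(Y)$.

\subsection{Quantum groups}

The quotient $\oq(P)=H/(x_{ij}:i\le k<j)$ is a Hopf algebra, and its upper left block gives a Hopf subalgebra $\oq(G)=\oq(GL_k)$. By $P$-modules and $G$-modules we mean left comodules over these. So $H$ is a $P$-module, and $R\subseteq H$ is a $G$-module.

The simple $P$-modules $Z_\kappa$ are indexed by the $\kappa\in\Z^n$ with $\kappa_1\ge\dots\ge\kappa_k$ and $\kappa_{k+1}\ge\dots\ge\kappa_n$, and have the classical characters. Every $G$-module is a direct sum of modules $V_\lambda=Z_{(\lambda,0)}$. Put $V=V_{(1,0,\dots,0)}$ and $D=V_{(1,\dots,1)}$. We use the quantum Borel--Weil--Bott theorem \cite{APW,PW} in the following form.
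\begin{quote}
(B) We have $\Hom_P(V_\lambda,H)=\Hom_G(V_\lambda,R)$, and this space is $A_m$ when $V_\lambda=D^m$. The group $\Ext^j_P(Z_\kappa,H)$ is zero unless the numbers $\kappa_a-a$ are distinct and $j$ is the number of pairs $a<b$ with $\kappa_a-a<\kappa_b-b$.
\end{quote}
As $K$ is a direct summand of $H$, it follows that $H^j(P,-)=0$ for $j>kp$.

Both $A$ and $R$ are right coideal subalgebras of $H$. The antipode of $H$ is bijective, and so for each right $H$-comodule $X$ the following \emph{untwisting maps} on $X\ot H$ and $H\ot X$ are bijective:
\begin{equation}\label{untwist}
x\ot h\mapsto x_{(0)}\ot x_{(1)}h,\qquad h\ot x\mapsto hx_{(1)}\ot x_{(0)}.
\end{equation}

\section{Passing from cohomology to homology}\label{duality}

Let $\cC$ be the linear category whose objects are the simple $G$-modules, with
\[
\cC(E,F)=\Hom_G(E,R\ot F).
\]
Composition is written from left to right and uses the product of $R$. Replacing $R$ by its augmentation ideal $R_+$ defines $\cC_+$. Choose the objects so that $E\mapsto E\ot D$ is an automorphism $z$ of $\cC$. Let $\cA$ be the full subcategory on the powers of $D$, so that $\cA(D^a,D^b)=A_{a-b}$.

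The spaces $\cH(E,F)=E^\vee\ot H\ot F$ form a $\cC$-bimodule with values in $P$-modules. Here the dual is chosen so that $H^j(P,\cH(E,F))=\Ext^j_P(E,H\ot F)$. By (B), the bimodule of $P$-invariants in $\cH$ is $\cC$.

Let $\Gamma$ be the cobar complex computing $H^*(P,-)$, truncated at the cocycles of degree $kp$. Since $H^{kp+1}(P,-)=0$, it is a bounded complex of exact functors, and these commute with direct sums. Put $\tC=\Gamma\cH$. This is a complex of bimodules with a map $\cC\to\tC$. The automorphism $z$ acts on it, through conjugation by $D$ on the factors $\oq(P)$ of the cobar complex. Consequently
\[
\tA=\bigoplus_{m\in\Z}\tC(D^m,K)
\]
is a bounded complex of graded $A$-bimodules, with a map $A\to\tA$.

Fix $s\in(K^*)^n$. For a full subcategory $\cB$ of $\cC$ and a $\cC$-bimodule $\cM$, let $C_t(\cB,\cM)$ be the twisted Hochschild complex whose $r$th term is
\[
\bigoplus_{E_0,\dots,E_r\in\cB}\cM(E_r\ot D^t,E_0)\ot\cC_+(E_0,E_1)\ot\dots\ot\cC_+(E_{r-1},E_r).
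\]
The last face sends $\phi\ot f_1\ot\dots\ot f_r$ to $z^t(\sigma_sf_r)\phi\ot f_1\ot\dots\ot f_{r-1}$, and the other faces multiply neighbouring factors. For a complex $\cM$ we take the total complex.

\begin{lemma}\label{nakayama}
The group $\Ext^j_{A^e}(A,A^e)$ vanishes for $j\ne d$. For $j=d$, it is free on each side on an element $\xi$ of content $-(k,\dots,k)$, and $a\xi=\xi\sigma_s(a)$ for $a\in A$, where
\begin{equation}\label{s}
s_j=q^{2j-n-1}.
\end{equation}
\end{lemma}

\begin{proof}
The algebra $A$ is AS-Gorenstein of dimension $d$ \cite{LR}. By \cite{VdB}, the Ext groups vanish for $j\ne d$, and the remaining one is free of rank one on each side. Its generator $\xi$ has degree $-n$, because $A$ has the classical Hilbert series.

By dehomogenisation \cite[Section 4]{LL}, $A[[u]^{-1}]=B[y^{-1}]$, where $y=[u]$ and $B$ is generated by $y$ and a $k\times p$ quantum matrix $(x'_{ij})$, with $yx'_{ij}=qx'_{ij}y$. The element $x'_{ij}y$ is the minor obtained from $[u]$ by replacing column $k+1-i$ with column $k+j$.

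We apply the formula of Goodearl and Yakimov \cite{GY}. Suppose that an iterated Ore extension is diagonalised and reversible, with leading relations $g_bg_a=\lambda_{ba}g_ag_b$. Then the generator $\xi_B$ of its top Ext group satisfies $g_a\xi_B=(\prod_b\lambda_{ba})\xi_Bg_a$. The content of $\xi_B$ is minus the sum of the contents of the $g_a$. In our case this content is $-((1-p)^k,k^p)$, and
\[
x'_{ij}\xi_B=q^{2i+2j-n-1}\xi_Bx'_{ij},\qquad y\xi_B=q^{-kp}\xi_By.
\]
The Ext groups commute with localisation, and the homogeneous units of $B[y^{-1}]$ are scalar multiples of powers of $y$. Comparing degrees, we may take $\xi=\xi_By^{1-n}$. This has the stated content, and satisfies $x'_{ij}\xi=q^{2i+2j-2}\xi x'_{ij}$ and $y\xi=q^{-kp}\xi y$. These scalars agree with those of $\sigma_s$.
\end{proof}

\begin{lemma}\label{flat}
Each term of $\tA$ has finite flat dimension over $A^e$.
\end{lemma}

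\begin{proof}
Regard $K$ as an $A$-module through $\varepsilon$. It is a module over $A[[u]^{-1}]$, which has finite global dimension, so it has a finite projective resolution over $A$. The exact functor $X\mapsto X\ot H$, with diagonal action, sends $K$ to $H$. By \eqref{untwist}, it sends free modules to free modules. Thus $H$ has finite projective dimension as a left $A$-module, and likewise as a right $A$-module. Since $H^e$ has finite global dimension, $H$ has finite flat dimension over $A^e$.

Modules over $\cA^e$ are $\Z^2$-graded $A^e$-modules, and $\cH$ has a copy of $H$ in each bidegree. So $\cH$ has finite flat dimension over $\cA^e$. Exactness of $\Gamma^j$ gives $\Tor^{\cA^e}(X,\Gamma^j\cH)=\Gamma^j\Tor^{\cA^e}(X,\cH)$, so the same is true of $\Gamma^j\cH$. After forgetting the bigrading, $1-z$ is an injective endomorphism of this $A^e$-module, with cokernel $\tA^j$.
\end{proof}

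\begin{proposition}\label{cone}
Suppose that $t>0$ or $i<kp$, and let $s$ be given by \eqref{s}. Then $\HH^i(A)_\gamma$ is isomorphic to the homology in degree $d-i$ of the cone of $1-z$ on $C_t(\cA,\tC)_\beta$.
\end{proposition}

\begin{proof}
By (B), the cone of $A\to\tA$ has cohomology only in cohomological degree $kp$ and in internal degrees at most $-n$. As $A$ is positively graded, Hochschild cohomology with coefficients in this cone vanishes below cohomological degree $kp$, and also in internal degrees greater than $-n$. We may therefore replace the coefficients $A$ by $\tA$.

Let $F$ be the minimal bimodule resolution of $A$, and let $F^\vee=\Hom_{A^e}(F,A^e)$. Choose a free resolution $F'$ of $\xi A[-d]$ and a quasi-isomorphism $F'\to F^\vee$. Its cone is an exact complex of free modules, so it stays exact when tensored with a module of finite flat dimension. Lemmas~\ref{nakayama} and \ref{flat} now give
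\[
\HH^i(A,\tA)\cong\HH_{d-i}(A,{}_{\sigma_s}\tA),
\]
where degree $m$ and content $\gamma$ correspond to degree $t$ and content $\beta$. Finally, $z$ generates a free action on $C_t(\cA,\tC)$, and the coinvariants form the degree $t$ part of the Hochschild complex of ${}_{\sigma_s}\tA$.
\end{proof}

\section{Transferring chains from $\oqgkn$ to $\oq(M(k,n))$}\label{transfer}

In this section $s$ is arbitrary, and we allow any $n\ge k$.

\begin{lemma}\label{enlarge}
The inclusion $C_t(\cA,\tC)\to C_t(\cC,\tC)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
As $\Gamma$ is a bounded complex of exact functors, we may replace $\tC$ by $\cH$ and forget the action of $P$. The inclusion factors as $C_t(\cA,\cH)\simeq C_t(\cC,\cH\ot^L_{\cA}\cC)\to C_t(\cC,\cH)$. So it suffices to prove that multiplication gives
\[
H\ot^L_AN_F\cong H\ot F,\qquad\text{where } N_F=\bigoplus_a\Hom_G(D^a,R\ot F)\subseteq R\ot F.
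\]
Applying \eqref{untwist} to the bar complex reduces this to the claim that $\varepsilon\ot1$ induces an isomorphism $K\ot^L_AN_F\cong F$.

Since $\varepsilon([u])=1$, we may invert $[u]$, which is normal in $R$. The first $k$ columns give a copy of $\oq(G)$ in $R[[u]^{-1}]$. By the fundamental theorem of Hopf modules, $\oq(G)\ot F$ has a basis over $\oq(G)$ that consists of $G$-invariants and is sent by $\varepsilon\ot1$ to a basis of $F$. The same elements form a basis of $N_F[[u]^{-1}]$ over $A[[u]^{-1}]$, and the claim follows.
\end{proof}

Let $\cC^+$ be the full subcategory on the $V_\lambda$ with $\lambda_k\ge0$. For $\cM=\cC$ or $\tC$, the complex $C_t(\cC,\cM)$ is the increasing union of the complexes $z^{-b}C_t(\cC^+,\cM)$. Filter $C_t(\cC^+,\cM)$ by the size of the partition $\mu$ for which $E_0=V_\mu$. The first face lowers this size, and the other faces preserve $\mu$. So the associated graded complex is a direct sum of complexes $\gr_\mu(\cM)$.

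For $1\le a\le k$ and $1\le b\le p$, put $h(a,b)=\mu_a+\mu'_b-a-b+1$, where $\mu'$ is the conjugate partition. This is the hook length when $(a,b)$ is a cell of $\mu$.

\begin{lemma}\label{hooks}
The complex $\gr_\mu(\tC)$ is acyclic if $\mu_1>p$, or if some $h(a,b)$ equals $t$. Otherwise its homology lies in a single degree, which is at most the number of cells of $\mu$ with hook length less than $t$.
\end{lemma}

\begin{proof}
Rescaling the factors $\cC_+$ removes the twist $\sigma_s$ from $\gr_\mu$. We then have $\gr_\mu(\cH)=D^{-t}\ot B\ot V_\mu$, where
\[
B_r=\bigoplus_{E\in\cC^+}\Hom_G(V_\mu,R_+^{\ot r}\ot E)\ot E^\vee\ot H.
\]
This is a complex of right Hopf modules over $H$. Hence $B=B'\ot H$ as complexes of $P$-modules, where $B'$ consists of the right coinvariants.

Let $R'=\oq(M(k,k))$ be the quotient of $R$ by the last $p$ columns. As a $G$-module it is $\bigoplus_{E\in\cC^+}E\ot E^*$, where $E^*$ is a multiplicity space. By \eqref{untwist}, $B'$ is the bar complex with terms $\Hom_G(V_\mu,R_+^{\ot r}\ot R')$. The inverse of the untwisting map uses the antipode, so an element of content $\delta$ in this bar complex has $P$-weight $-\delta$.

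Let $R''$ be the subalgebra generated by the last $p$ columns. Then $R$ is free over $R''$ and $R'=R\ot_{R''}K$, so that $\Tor^R_r(K,R')=\Tor^{R''}_r(K,K)$. As $R''$ is a quadratic PBW algebra, this space has the character of $\bigwedge^r(K^k\ot K^p)$. By the dual Cauchy formula, $B'$ is acyclic if $\mu_1>p$. Otherwise its homology lies in degree $|\mu|$ and has the character of the simple module $Z_{(0,\mu')}^\vee$, so it is that module.

In the second case, the homology of $\gr_\mu(\tC)$ in degree $|\mu|-j$ is $\Ext^j_P(Z_\kappa,H)$, where
\[
\kappa=(t-\mu_k,\dots,t-\mu_1,\mu'_1,\dots,\mu'_p).
\]
The entries of $(\kappa_i-i)_i$ in positions $k+1-a$ and $k+b$ differ by $t-h(a,b)$. By (B), this group vanishes unless no $h(a,b)$ equals $t$ and $j=\#\{(a,b):h(a,b)>t\}$.
\end{proof}

\begin{corollary}\label{negative}
If $t\le0$, then $C_t(\cC,\tC)$ has no homology in positive degrees. If $k\le p$ and $t<n$, then it has no homology in degrees greater than $kp-k$.
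\end{corollary}

\begin{proof}
The first assertion is immediate. If $0<t\le p$, each row of $\mu$ has at most $t-1$ hook lengths less than $t$, and $k(t-1)\le kp-k$.

Suppose that $p<t<n$, $\mu_1\le p$ and $|\mu|>kp-k$. The complement of $\mu$ in the $k\times p$ rectangle meets $r$ rows and $c$ columns, where $r+c\le k$. For $a\le k-r$ and $b\le p-c$ we have $h(a,b)=n+1-a-b$. These values run from $r+c+1$ to $n-1$, so they include $t$, and $\gr_\mu(\tC)$ is acyclic.
\end{proof}

\begin{proposition}\label{remove}
If $t>0$, then $C_t(\cC,\cC)\to C_t(\cC,\tC)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
It suffices to treat each $\gr_\mu$. Suppose that $\mu_1\le p+1$. For $E\in\cC^+$, every constituent $V_\lambda$ of $E\ot D^t\ot V_\mu^\vee$ has $\lambda_k\ge t-\mu_1\ge-p$. By (B), $\cH(E\ot D^t,V_\mu)$ has no higher $P$-cohomology. Hence $\gr_\mu(\cC)\to\gr_\mu(\tC)$ is a quasi-isomorphism. In particular, $\gr_\mu(\cC)$ is acyclic when $\mu_1=p+1$.

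If $\mu_1>p+1$, apply this last conclusion with $n'=k+\mu_1-1$ columns. Our complex $\gr_\mu(\cC)$ is the direct summand of that acyclic complex with contents supported in the first $n$ columns. So it is acyclic, as is $\gr_\mu(\tC)$.
\end{proof}

\begin{corollary}\label{square}
If $n=k$ and $t>0$, then the homology of $C_t(\cC,\cC)$ is one-dimensional. It lies in degree zero and content $(t^k)$, and $z$ acts on it by $(s_1\cdots s_k)^{-1}$.
\end{corollary}

\begin{proof}
Here $p=0$, so only $\gr_0(\cC)=K[u]^t$ contributes to the homology of $C_t(\cC^+,\cC)$. The chain $[u]^{t-1}\ot[u]\in\cC(D^t,D)\ot\cC_+(D,K)$ has boundary $[u]^t-s_1\cdots s_k\,z([u]^t)$. Thus $z$ acts as stated. It acts invertibly, so passing to $\cC$ does not change the homology.
\end{proof}

\section{Chains and the affine Hecke algebra}\label{hecke}

Assume that $t>0$, and put $N=kt$. The Hecke algebra $\fH$ has generators $T_1,\dots,T_{N-1}$, subject to the braid relations and $(T_i-q^{-1})(T_i+q)=0$. The affine Hecke algebra $\aH$ is obtained by adjoining a unit $\pi$ such that $\pi T_i=T_{i+1}\pi$ for $i<N-1$ and $\pi^N$ is central. For a composition $\mathbf n$ of $N$, let $\fH_{\mathbf n}\subseteq\fH$ be the parabolic subalgebra. It is semisimple.

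Let $U$ have basis $u_1,\dots,u_n$. Define $T$ on $U\ot U$, for $a<b$, by
\begin{gather*}
T(u_a\ot u_a)=q^{-1}u_a\ot u_a,\qquad T(u_a\ot u_b)=u_b\ot u_a,\\
T(u_b\ot u_a)=u_a\ot u_b+(q^{-1}-q)u_b\ot u_a .
\end{gather*}
The same formulas define a $G$-endomorphism of $V\ot V$. The relations of $R$ say that its component $R_r$ is the tensor product of $V^{\ot r}$ and $U^{\ot r}$ over the Hecke algebra on $r$ letters. The action of $\fH$ on $U^{\ot N}$ extends to $\aH$ by
\[
\pi(u_{i_1}\ot\dots\ot u_{i_N})=s_{i_N}\,u_{i_N}\ot u_{i_1}\ot\dots\ot u_{i_{N-1}}.
\]
Let $U_\beta$ be the submodule of content $\beta$. The Bernstein generators of $\aH$ are the commuting elements $X_j=T_{j-1}^{-1}\cdots T_1^{-1}\pi T_{N-1}\cdots T_j$.

\begin{lemma}\label{induced}
Suppose that all $\beta_a\ge0$. Then $U_\beta$ is induced from the character of $\fH_\beta\,K[X_1^{\pm1},\dots,X_N^{\pm1}]$ in which each $T_i$ acts by $q^{-1}$ and the $X_j$ in the $a$th block act by $s_aq^{2i-1-\beta_a}$, for $i=1,\dots,\beta_a$.
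\end{lemma}

\begin{proof}
Apply $X_j$ to $u_1^{\ot\beta_1}\ot\dots\ot u_n^{\ot\beta_n}$, where the $j$th factor is the $i$th copy of $u_a$. This factor travels once round the tensor. Passing a different letter is a plain transposition. Passing the equal letters contributes $q^{-(\beta_a-i)}q^{i-1}$, and $\pi$ contributes $s_a$. So this tensor affords the character. It generates $U_\beta$, and the dimensions agree.
\end{proof}

For a $G$-module $X$, put
\[
\Phi(X)=\bigoplus_{E\in\cC}\Hom_G(E\ot D^t,X\ot E).
\]
By semisimplicity, $\Phi(X\ot X')=\bigoplus_{E,F}\Hom_G(E\ot D^t,X\ot F)\ot\Hom_G(F,X'\ot E)$. The rule $\phi\ot f\mapsto(f\ot1_{D^t})\ot\phi$ gives a natural isomorphism $\Phi(X\ot X')\to\Phi(X'\ot X)$. Moving two factors one at a time is the same as moving them together, and moving all the factors is $z^t$. (So $\Phi$ is a twisted trace functor; compare \cite{Kal}.)

It follows that $Q=\Phi(V^{\ot N})$ is a right $\aH$-module, in which $T_i$ acts through $V^{\ot N}$ and $\pi^{-1}$ moves the last factor to the front. The operator $z$ commutes with $\aH$, and $z^t=\pi^{-N}$ on $Q$. The module $Q$ depends only on $k$ and $t$, and not on $n$ or $s$.

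\begin{lemma}\label{fg}
The $\aH$-module $Q$ is finitely generated.
\end{lemma}

\begin{proof}
By the Pieri rule, $Q$ is a direct sum of lines indexed by paths $(\lambda^r)_{r\in\Z}$ of dominant weights, in which each step adds one box and $\lambda^{r+N}=\lambda^r+(t^k)$. The element $\pi$ shifts the index. Suppose that two paths differ at just one index modulo $N$. The off-diagonal entries in the seminormal form of $T_i$ are nonzero, so the two lines generate the same submodule.

Among the paths reached from a given one by such changes, choose one that minimises the nonnegative integer $\sum_{r=1}^N\sum_i(k+1-2i)\lambda^r_i$. For each $i<k$, some step in a row $\le i$ is followed by a step in a row $>i$. Interchanging these steps would lower the sum, so it must violate dominance. This forces $\lambda^r_i=\lambda^r_{i+1}$ at that point. Hence $\lambda^r_i-\lambda^r_{i+1}\le t$ for all $r$ and $i$. There are finitely many such paths up to shift.
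\end{proof}

The next proof uses a variant of the resolution of Opdam and Solleveld \cite{OS}.

\begin{proposition}\label{tor}
There is an isomorphism $H_e(C_t(\cC,\cC))_\beta\cong\Tor^{\aH}_e(Q,U_\beta)$ that commutes with $z$.
\end{proposition}

\begin{proof}
The $r$th term of $C_t(\cC,\cC)$ is
\[
\Phi(R\ot R_+^{\ot r})=\bigoplus_{\mathbf n}Q\ot_{\fH_{\mathbf n}}U^{\ot N},
\]
summed over the compositions $\mathbf n=(n_0,\dots,n_r)$ of $N$ with $n_0\ge0$ and $n_1,\dots,n_r\ge1$. So the complex is $Q\ot_{\aH}J\ot_{\aH}U^{\ot N}$, where $J_r=\bigoplus_{\mathbf n}\aH\ot_{\fH_{\mathbf n}}\aH$. The last face of $J$ is $a\ot b\mapsto a\pi^{-n_r}\ot\pi^{n_r}b$, and the other faces are the natural projections. Each $J_r$ is a projective bimodule. It remains to show that $J$ resolves $\aH$.

Let $\widehat S_N$ be the extended affine symmetric group. The element $T_w\ot T_w^{-1}$ of $\aH\ot_{\fH_{\mathbf n}}\aH$ depends only on the coset $wS_{\mathbf n}$ in $\widehat S_N$. These elements form a basis for the right $\aH$-module structure.

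Let $\widehat S_N$ act on $\mathbb R^N$, with $\pi(y)=(y_N-1,y_1,\dots,y_{N-1})$. The hyperplanes $y_i\in\Z$ and $y_i-y_j\in\Z$ triangulate $\mathbb R^N$. The orbits of $r$-simplices are represented by
\[
\{(0^{n_0},\tau_1^{n_1},\dots,\tau_r^{n_r}):0\le\tau_1\le\dots\le\tau_r\le1\},
\]
where exponents denote repetition, and this simplex has stabiliser $S_{\mathbf n}$. Its faces $\tau_1=0$, $\tau_i=\tau_{i+1}$ and $\tau_r=1$ match the face maps of $J$ on the above basis. Hence $J$ is the simplicial chain complex of $\mathbb R^N$ tensored with $\aH$, and $\mathbb R^N$ is contractible.
\end{proof}

\section{The main theorem}

We first evaluate the Tor groups of Proposition~\ref{tor} for an arbitrary content. We then specialise to content zero and to low cohomological degree. The estimate on $Y_\gamma$ needed for the last step is proved in the appendix.

\subsection{The case of arbitrary content}

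Suppose that $t>0$ and that all $\beta_j\ge0$. Match the eigenvalue $q^{2a-n-k}$ of a Bernstein generator with the degree $a\in\frac12\Z$. For the twist \eqref{s}, the blocks in Lemma~\ref{induced} then become the segments $[a_j,b_j)$.

We recall the facts that we need about the central character of $U_\beta$. The completion of $\aH$ at this character is isomorphic to the completion of a KLR algebra $\Lambda$ of type A, compatibly with induction \cite{Rou,BK}. By \cite{VV}, $\Lambda=\Ext^*_{\mathbb G}(\cL,\cL)$, where $\cL$ is a direct sum of shifts of the intersection complexes of all the orbits in $\mathfrak E$. For an orbit $\iota:O\to\mathfrak E$ and a point $x\in O$, define the left module $\nabla_O=H^*(\cL_x)$ and the right module $\Delta_O=\Ext^*_{\mathbb G}(\cL,R\iota_*\C)$. In Kato's notation these correspond to $K_O^*$ and $\widetilde K_O$. Order the orbits by inclusion of closures.
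\begin{itemize}
\item[(a)] The simple modules $L_O$ are indexed by the orbits. All composition factors of $\nabla_O$ and $\Delta_O$ are indexed by orbits $O'\ge O$, and $L_O$ occurs once in $\nabla_O$. The group $\Tor_e^\Lambda(\Delta_O,\nabla_{O'})$ is $\C$ if $O=O'$ and $e=0$, and is zero otherwise \cite{K1,K2}.
\item[(b)] The algebra $\Lambda$ is pure and has finite global dimension, and $\cL$ is pointwise pure \cite{K1,K2}.
\item[(c)] The module $\nabla_O$ is induced from the segments of $O$, listed with weakly increasing midpoints; this is the induced module with socle $L_O$ \cite{CG,K2}. The restriction of $L_O$ to $\fH$ contains the simple module whose partition is the Jordan type of $O$ \cite{Rog}. Here the partition $(N)$ labels $T_i\mapsto q^{-1}$.
\end{itemize}
In particular, $U_\beta=\nabla_{O_\gamma}$, where $O_\gamma$ is the orbit of $M(0)$.

\begin{lemma}\label{identify}
The completion $\widehat Q$ of $Q$ at this central character is zero if there is no orbit $O_t$. Otherwise it is isomorphic to the completion of $\Delta_{O_t}$, and $z$ acts on its simple head by an integral power of $q$.
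\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of orbits with at most $k$ Jordan blocks. It is closed upwards, and $O_t$, if it exists, is a minimal element. The $\fH$-module $Q$ only involves partitions with at most $k$ rows, because this is true of $V^{\ot N}$. By (c), all simple subquotients of $\widehat Q$ are indexed by $\Sigma$.

Let $O\in\Sigma$. By (c) and Lemma~\ref{induced}, $\nabla_O$ is a module $U_{\beta'}$ formed with only $k$ columns and a suitable twist $s'$, whose entries are powers of $q$. Since $Q$ does not depend on the number of columns or on the twist, Proposition~\ref{tor} and Corollary~\ref{square} apply. They show that $\Tor_e(Q,\nabla_O)$ is $\C$ if $O=O_t$ and $e=0$, and is zero otherwise. They also show that $z$ acts on the nonzero group by a power of $q$.

By (a) and downward induction in $\Sigma$, the same formula holds for $\Tor_e(Q,L_O)$. It holds for $\Tor_e(\Delta_{O_t},L_O)$ for the same reason. Now $\widehat Q$ is finitely generated, by Lemma~\ref{fg}. If $O_t$ does not exist, then $\widehat Q$ has no simple quotient and is zero. Otherwise, the cases $e=0,1$ show that $\widehat Q$ and the completion of $\Delta_{O_t}$ are projective covers of the same simple module, in the category of finitely generated complete modules with simple subquotients indexed by $\Sigma$. So they are isomorphic.
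\end{proof}

\begin{lemma}\label{weights}
If $O_t$ exists, then $\dim\Tor^\Lambda_e(\Delta_{O_t},\nabla_{O_\gamma})=h_e(Y_\gamma)$.
\end{lemma}

\begin{proof}
We follow the method of \cite[Section 2]{K1}. Put $F_0=R\iota_*\C$, where $\iota$ is the inclusion of $O_t$. The projective cover of $\Delta_{O_t}$ is induced by a morphism of mixed complexes $\cL_0\to F_0$. Complete it to a triangle and repeat with the kernel. By (b), we obtain finitely many triangles $F_{e+1}\to\cL_e\to F_e$, ending with $F_e=0$. Each $\cL_e$ is a sum of shifted summands of $\cL$, pure of weight zero, and the modules $\Ext^*_{\mathbb G}(\cL,\cL_e)$ form a projective resolution of $\Delta_{O_t}$.

Take stalks at $x=M(0)$. This gives a spectral sequence with $E_1^{-e,w}=H^w(\cL_{e,x})$, converging to $H^{w-e}(F_{0,x})$. Its term $E_2^{-e,w}$ is the degree $w$ part of $\Tor_e^\Lambda(\Delta_{O_t},\nabla_{O_\gamma})$. By pointwise purity, row $w$ has weight $w$. So the sequence degenerates at $E_2$, and $E_2^{-e,w}=\gr^W_wH^{w-e}(F_{0,x})$. Finally, the transversal slice contracts to $x$, so $H^*(F_{0,x})=H^*(Y_\gamma)$.
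\end{proof}

\begin{theorem}\label{main}
Let $2\le k\le n-2$, and let $\gamma$ have degree $m$. Assume that $m>-n$ or $i<k(n-k)$. If
\begin{equation}\label{conditions}
m>-n,\qquad \gamma_j\ge-k\ \text{ for all }j,\qquad \sum_j(2j-n-1)\gamma_j=0,
\end{equation}
then
\[
\dim_K\HH^i(\oqgkn)_\gamma=h_{k(n-k)+1-i}(Y_\gamma\times\C^*).
\]
If \eqref{conditions} fails, then $\HH^i(\oqgkn)_\gamma=0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{cone} and Lemma~\ref{enlarge}, we need the homology in degree $d-i$ of the cone of $1-z$ on $C_t(\cC,\tC)_\beta$. If $t\le0$, then $d-i\ge2$, and this homology vanishes by Corollary~\ref{negative}.

Let $t>0$. By Propositions~\ref{remove} and \ref{tor}, the homology of $C_t(\cC,\tC)_\beta$ is $\Tor_*(Q,U_\beta)$. It vanishes if some $\beta_j<0$. Otherwise, since completion is flat, Lemmas~\ref{identify} and \ref{weights} show that its dimension in degree $e$ is $h_e(Y_\gamma)$.

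By Lemma~\ref{identify}, $z$ has a single eigenvalue on these groups, and it is a power of $q$. Also, $z^t=\pi^{-N}$ acts by the scalar
\[
\prod_js_j^{-\beta_j}=q^{-\sum_j(2j-n-1)\gamma_j}.
\]
Hence $z$ is semisimple, and so is a scalar. As $q$ has infinite order, this scalar is $1$ exactly when the last condition in \eqref{conditions} holds. In that case the homology of the cone in degree $e$ has dimension $h_e(Y_\gamma)+h_{e-1}(Y_\gamma)$. Otherwise the cone is acyclic.
\end{proof}

\begin{example}
For $\oq(G(2,4))$, take $\gamma=(-1,-1,-1,-1)$. Then $t=2$, and $Y_\gamma$ is defined by $c_{12}c_{34}\ne0$ and $c_{23}=0$. So this content contributes dimensions $1,3,3,1$ to $\HH^2,\dots,\HH^5$.
\end{example}

\subsection{The case of content zero}

\begin{lemma}\label{positroid}
The variety $Y_0$ is isomorphic to $\Pio_{k,n}$.
\end{lemma}

\begin{proof}
The segments of $M(0)$ are the $[j,j+k)$, and $O_t$ is the orbit of $\bigoplus_{r=1}^k[r,r+n)$. Let $c\in Y_0$ and $M=M(c)$, and put $v_j=\theta^{n-j}e_j\in M_n\cong\C^k$. The map $\theta$ is injective in degrees less than $n$. For $0\le r\le k$, the kernel of $\theta^r$ on $M_n$ is $\theta^{n-r}M_r$, which is spanned by $v_1,\dots,v_r$. For $k\le r<n+k$, the space $M_r$ has the basis $\theta^{r-j}e_j$, $r-k<j\le\min(r,n)$. Together these facts show that any $k$ cyclically consecutive $v_j$ form a basis. So $(v_1,\dots,v_n)$ defines a point of $\Pio_{k,n}$.

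Conversely, given such vectors, put $v_{j+n}=v_j$. Write $v_j=\sum_{l=j+1}^{j+k}c_{jl}v_l$, and keep the coefficients with $l\le n$. Let $F_r$ be the span of $v_1,\dots,v_r$, with $F_r=0$ for $r\le0$. The module $\bigoplus_rF_r/F_{r-n}$, with $\theta$ induced by inclusion, has Jordan type $(n^k)$. The rule $e_j\mapsto v_j$ maps $M(c)$ onto it, and both have dimension $kn$. So $c\in Y_0$, and the two constructions are mutually inverse.
\end{proof}

Galashin and Lam \cite[Theorem 1.5]{GL}, using the curious Lefschetz theorem of Lam and Speyer \cite{LS}, show that the mixed Hodge polynomial of $\Pio_{k,n}$ is symmetric in its two variables. Setting either variable equal to $1$ gives
\begin{equation}\label{curious}
h_{kp-i}(\Pio_{k,n})=\dim H^i(\Pio_{k,n}).
\end{equation}
For $\gcd(k,n)=1$, they identify this polynomial with a rational $q,t$-Catalan number, up to a torus factor \cite[Theorem 1.1]{GL}. It follows that $\sum_i\dim H^i(\Pio_{k,n})\tau^i=(1+\tau)^{n-1}\sum_\lambda\tau^{2|\lambda|}$, with $\lambda$ as below. Theorem~\ref{main} and Lemma~\ref{positroid} now give the following result.

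\begin{theorem}\label{zero}
For every $i\ge0$, we have $\HH^i(\oqgkn)_0\cong H^i(\Pio_{k,n}\times\C^*;K)$. If $\gcd(k,n)=1$, then
\[
\sum_i\dim\HH^i(\oqgkn)_0\,\tau^i=(1+\tau)^n\sum_\lambda\tau^{2|\lambda|},
\]
where $\lambda$ runs over the Young diagrams inside a right triangle with legs $k$ and $n-k$.
\end{theorem}

\subsection{The case where $i<\min(k,n-k)$}

\begin{theorem}\label{low}
If $i<\min(k,n-k)$, then $\HH^i(\oqgkn)$ is concentrated in content zero. Hence
\[
\HH^i(\oqgkn)\cong H^i(\Pio_{k,n}\times\C^*;K).
\]
\end{theorem}

\begin{proof}
The isomorphism $\oqgkn\cong\oq(G(n-k,n))$ recalled in \cite{LL} preserves content zero, so we may assume that $k\le p$. Let $i<k$ and $\gamma\ne0$. Then $d-i>kp-k+1$. If $m<0$, the component vanishes by Proposition~\ref{cone}, Lemma~\ref{enlarge} and Corollary~\ref{negative}. If $m\ge0$, it vanishes by Theorem~\ref{main} and Proposition~\ref{bound}.
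\end{proof}

\begin{example}
The range in Theorem~\ref{low} is exact when $n=2k+1$. Take $\gamma=(1^k,-k,1^k)$, which satisfies \eqref{conditions} with $t=2k+2$. After a shift of grading, the nonzero segments are the $[j,j+k+1)$ with $j\ne k+1$. For every $c$, the maps $\theta$ into degrees $k+1$ and $2k+2$ are bijective. Contracting these two maps leaves the segments $[j,j+k)$, $1\le j\le2k$, and identifies $Y_\gamma$ with $\Pio_{k,2k}$. By \eqref{curious},
\[
\HH^i(\oq(G(k,2k+1)))_\gamma\cong H^{i-k}(\Pio_{k,2k}\times\C^*;K),
\]
which is nonzero for $i=k$.
\end{example}

Part (i) of the next corollary is the theorem of Launois and Lenagan. Recall that the $j$th column derivation multiplies an element of content $\delta$ by $\delta_j$.

\begin{corollary}
(i) The $n$ column derivations give a basis of $\HH^1(\oqgkn)$.

(ii) If $3\le k\le n-3$, then $\HH^2(\oqgkn)$ has dimension $\binom n2+1$.

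(iii) If $\gcd(k,n)=1$ and $i<\min(k,n-k)$, then
\[
\dim\HH^i(\oqgkn)=\sum_{j\ge0}\mathrm{part}(j)\binom n{i-2j},
\]
where $\mathrm{part}(j)$ is the number of partitions of $j$.
\end{corollary}

\begin{proof}
The cohomology of $\Pio_{k,n}\times\C^*$ is of Hodge--Tate type \cite{GL}. This variety is a locally acyclic cluster variety of full rank, with connected quiver and $n$ frozen variables. By \cite[Theorem 9.8]{LS}, the spaces $\gr^W_{2j}H^j$ have Poincar\'e series
\[
(1+\tau)^{n-1}(1+\tau+\dots+\tau^{(k-1)(p-1)+1}).
\]
They exhaust $H^1$. They also exhaust $H^2$, because $W_2H^2$ comes from the grassmannian, whose hyperplane class restricts to zero. This gives (ii), and shows that $\HH^1$ has dimension $n$. The column derivations are linearly independent and have content zero, and there are no nonzero inner derivations of content zero. This gives (i). For (iii), every diagram with fewer than $\min(k,p)/2$ cells fits in the triangle of Theorem~\ref{zero}.
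\end{proof}

\appendix
\section{Weights in the cohomology of $Y_\gamma$}

In this appendix we prove the estimate used in Theorem~\ref{low}. We assume that $2\le k\le p$ and that $\gamma$ satisfies \eqref{conditions}.

\subsection{Building $M(c)$ one segment at a time}

Let $M^j$ be the submodule of $M(c)$ generated by $e_j,\dots,e_n$. It is an extension of $[a_j,b_j)$ by $M^{j+1}$. When $M^{j+1}$ is fixed, the coordinates $(c_{jl})_l$ map linearly onto $\Ext^1([a_j,b_j),M^{j+1})$.

Decompose $M^{j+1}$ into segments. Each summand $[\ell,r)$ that satisfies \eqref{link} with $[a_j,b_j)$ contributes a line to this Ext group. A homomorphism carries the line of $[\ell,r)$ onto that of $[\ell',r')$ exactly when $\ell'\le\ell$ and $r'\le r$. So an $\Aut(M^{j+1})$-orbit of extension classes is determined by the maximal segments, for this order, in its support. These are $\nu=\nu_j\ge0$ segments $[\ell_i,r_i)$ with
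\[
a_j<\ell_1<\dots<\ell_\nu\le b_j<r_\nu<\dots<r_1 .
\]
We say that they are \emph{used} at step $j$. The orbit is the product of an affine space and $\nu$ punctured affine spaces. A triangular change of generators shows that $M^j$ is obtained by replacing the used segments and $[a_j,b_j)$ with
\begin{equation}\label{move}
[a_j,r_1),\quad[\ell_1,r_2),\quad\dots,\quad[\ell_{\nu-1},r_\nu),\quad[\ell_\nu,b_j).
\end{equation}
When $\nu=0$, we just add the summand $[a_j,b_j)$. Stratify $Y_\gamma$ according to the segments used at each step.

\begin{lemma}\label{strata}
If $h_e(Y_\gamma)\ne0$, then some stratum satisfies $e\le\sum_j\nu_j\le\dim Y_\gamma$.
\end{lemma}

\begin{proof}
Each stratum is an iterated fibre bundle with connected structure groups. Its fibres are products of affine spaces and, in all, $\sum\nu_j$ punctured affine spaces. So its dimension is at least $\sum\nu_j$. The compactly supported cohomology of $\C^r\setminus\{0\}$ has weight $0$ in degree $1$ and weight $2r$ in degree $2r$. By the Leray spectral sequence, $H^i_c$ of the stratum has weights at least $i-\sum\nu_j$. The long exact sequences of the stratification and Poincar\'e duality on $Y_\gamma$ finish the proof.
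\end{proof}

\subsection{Conclusion of the estimate}

\begin{proposition}\label{bound}
If $m\ge0$ and $h_e(Y_\gamma)\ne0$ for some $e>kp-k$, then $\gamma=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{strata}, there is a stratum with $kp-k<\sum\nu_j\le\dim Y_\gamma$.

\medskip\noindent{\bf Step 1: the endpoints are distinct.}
Give each of the endpoints $a_j,b_j$ its own label, and keep empty segments in the list. Then \eqref{move} changes the matching between left and right endpoints. The segment attached to a right endpoint grows strictly whenever it is used, and the segment attached to a left endpoint shrinks. At the end there are $k$ segments $[\omega_r-t,\omega_r)$ and $p$ empty segments $[\alpha_i,\alpha_i)$.

The right endpoint of a used segment must therefore be one of the $\omega_r$. A used segment has length less than $t$, so its left endpoint must be one of the $\alpha_i$. None of the $kp$ labelled pairs $(\alpha_i,\omega_r)$ is used twice, so fewer than $k$ of them are unused. As $k\le p$, some $\omega_r$ is used with every $\alpha_i$, and some $\alpha_i$ is used with every $\omega_r$. Hence all endpoints are congruent modulo $\Z$, and we may number them so that
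\[
\alpha_1<\dots<\alpha_p,\qquad\omega_1<\dots<\omega_k.
\]

\medskip\noindent{\bf Step 2: their sums.}
As multisets, $\{a_j\}=\{\alpha_i\}\cup\{\omega_r-t\}$ and $\{b_j\}=\{\alpha_i\}\cup\{\omega_r\}$. By \eqref{conditions},
\[
t\sum_r(2\omega_r-t)=\sum_j(b_j^2-a_j^2)=\sum_j(2j+k)\beta_j=(n+k+1)kt.
\]
So $\sum\omega_r=\sum_r(n+r+m/2)$, and then $\sum\alpha_i=\sum b_j-\sum\omega_r=\sum_i(k+i)$. Put
\[
x_i=\alpha_i-k-i,\qquad y_r=\omega_r-n-r-m/2 .
\]
Both sequences have sum zero, and both are weakly increasing by Step 1.

\medskip\noindent{\bf Step 3: there are few inversions.}
For segments with congruent endpoints, including empty ones,
\[
\dim\Hom([a,b),[a',b'))=\mathbf 1(a'\le a\text{ and }b'\le b)-\mathbf 1(b'\le a).
\]
Summed over all ordered pairs of segments, the second term depends only on the endpoints, so it cancels in \eqref{dimY}.

Let $w$ be the number of pairs $j<l$ with $a_j>a_l$ or $b_j>b_l$. As $a_j+b_j$ is strictly increasing, $w$ is the total number of inversions of the two sequences, and the first term sums to $n+\binom n2-w$ for $M(0)$. For $M(c)$ it sums to at least $n+\binom k2+\binom p2$. Hence $\dim Y_\gamma\le kp-w$, and so $w\le k-1$.

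Call $h\in\{1,\dots,n-1\}$ a \emph{cut} if $a_j\le a_l$ and $b_j\le b_l$ whenever $j\le h<l$. The two sequences can be sorted by $w$ adjacent transpositions, so at most $k-1$ values of $h$ fail to be cuts. Since $2k-2>k-1$, there is an $i$ with $1\le i<k$ such that $i$ or $n-i$ is a cut.

\medskip\noindent{\bf Step 4: the content is zero.}
Suppose that $n-i$ is a cut. Then $\sum_{j>n-i}a_j$ is at least the sum of the $i$ largest $\alpha$'s, and $\sum_{j>n-i}b_j$ is at least the sum of the $i$ largest $\omega$'s. Using $a_j+b_j=2j+k$, we obtain
\[
0\ge(x_{p-i+1}+\dots+x_p)+(y_{k-i+1}+\dots+y_k)+im/2 .
\]
If $i$ is a cut, compare instead with the $i$ smallest of the $\omega_r-t$ and the $i$ smallest $\alpha$'s. This gives
\[
0\ge-(x_1+\dots+x_i)-(y_1+\dots+y_i)+im/2 .
\]
In either case the three terms on the right are nonnegative, so they all vanish. As $i<k\le p$, it follows that $m=0$ and that both sequences $x$ and $y$ are zero.

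Thus both $(j-\gamma_j/2)_j$ and $(j+\gamma_j/2)_j$ are permutations of $1,\dots,n$. Adding their sums of squares gives $\sum\gamma_j^2=0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{APW} H. H. Andersen, P. Polo and K. Wen, Representations of quantum algebras, Invent. Math. 104 (1991).
\bibitem{BS} P. Belmans and M. Smirnov, Hochschild cohomology of generalised Grassmannians, arXiv:1911.09414.
\bibitem{BK} J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras, Invent. Math. 178 (2009).
\bibitem{CG} N. Chriss and V. Ginzburg, Representation Theory and Complex Geometry, Birkh\"auser, 1997.
\bibitem{GL} P. Galashin and T. Lam, Positroids, knots, and $q,t$-Catalan numbers, arXiv:2012.09745.
\bibitem{GY} K. R. Goodearl and M. T. Yakimov, Unipotent and Nakayama automorphisms of quantum nilpotent algebras, arXiv:1311.0278.
\bibitem{Kal} D. Kaledin, Trace theories and localization, Contemp. Math. 643 (2015).
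\bibitem{Kap} M. M. Kapranov, On the derived categories of coherent sheaves on some homogeneous spaces, Invent. Math. 92 (1988).
\bibitem{K1} S. Kato, An algebraic study of extension algebras, arXiv:1207.4640.
\bibitem{K2} S. Kato, PBW bases and KLR algebras, Duke Math. J. 163 (2014); corrected version, arXiv:1203.5254.
\bibitem{LS} T. Lam and D. E. Speyer, Cohomology of cluster varieties. I. Locally acyclic case, arXiv:1604.06843.
\bibitem{LL2} S. Launois and T. H. Lenagan, The first Hochschild cohomology group of quantum matrices and the quantum special linear group, arXiv:math/0608679.
\bibitem{LL} S. Launois and T. H. Lenagan, Derivations and the first Hochschild cohomology group of the quantum grassmannian, arXiv:2401.10159.
\bibitem{LLO} S. Launois, S. A. Lopes and I. Oppong, Derivations and Hochschild cohomology of quantum nilpotent algebras, arXiv:2505.06205.
\bibitem{LR} T. H. Lenagan and L. Rigal, Quantum graded algebras with a straightening law and the AS-Cohen--Macaulay property for quantum determinantal rings and quantum grassmannians, J. Algebra 301 (2006).
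\bibitem{MS} M. Movshev and A. Schwarz, Quantum deformation of planar amplitudes, arXiv:1711.10053.
\bibitem{NSW} D. Naidu, P. Shroff and S. Witherspoon, Hochschild cohomology of group extensions of quantum symmetric algebras, arXiv:0911.3696.
\bibitem{OS} E. Opdam and M. Solleveld, Homological algebra for affine Hecke algebras, Adv. Math. 220 (2009).
\bibitem{PW} B. Parshall and J. Wang, Quantum linear groups, Mem. Amer. Math. Soc. 89 (1991), no. 439.
\bibitem{Rog} J. D. Rogawski, On modules over the Hecke algebra of a $p$-adic group, Invent. Math. 79 (1985).
\bibitem{Rou} R. Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.
\bibitem{Tel} C. Teleman, The quantization conjecture revisited, Ann. of Math. 152 (2000).
\bibitem{Tow} M. Towers, Poisson and Hochschild cohomology and the semiclassical limit, arXiv:1304.6003.
\bibitem{VdB} M. Van den Bergh, Existence theorems for dualizing complexes over non-commutative graded and filtered rings, J. Algebra 195 (1997).
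\bibitem{VV} M. Varagnolo and E. Vasserot, Canonical bases and KLR-algebras, J. Reine Angew. Math. 659 (2011).
\end{thebibliography}

\end{document}
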